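\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\RM}{RM}

\begin{document}

\title[The nonlinearity of random Boolean functions]{A short proof of the limit theorem for the\\nonlinearity of random Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schmidt determined the asymptotic behaviour, almost surely and in the mean, of the distance from a random Boolean function to the functions of degree at most $r$. A short self-contained proof of this theorem is given. A good approximation to the random function is found by biasing the function slightly and decoding the result. The only tail estimate required is Hoeffding's inequality.
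\end{abstract}

\maketitle

\section{Introduction and Results}

Write $\B_n$ for the set of \emph{Boolean functions} $\F_2^n\to\F_2$, and $d(f,g)$ for the number of points at which $f,g\in\B_n$ disagree. The functions represented by polynomials of degree at most $r$ form the \emph{Reed-Muller code} $\RM(r,n)$, a vector space over $\F_2$ of dimension $1+\binom{n}{1}+\cdots+\binom{n}{r}$ (see~\cite[Chapter~13]{MacSlo1977}). The \emph{$r$-th order nonlinearity} of $f\in\B_n$ is its distance from this code,
\[
N_r(f)=\min_{g\in\RM(r,n)}d(f,g).
\]
\par
We give a new proof of the following theorem of Schmidt~\cite[Theorem~1]{Sch2016}. In~\cite{Sch2016}, the $f_n$ are the restrictions of one random function of infinitely many variables, but their joint distribution plays no role.
\begin{theorem}
\label{thm:main}
Let $f_1,f_2,\dots$ be random functions on a common probability space, with $f_n$ uniformly distributed on $\B_n$. Fix $r\ge1$. Then, as $n\to\infty$,
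\begin{equation}
\frac{2^{n-1}-N_r(f_n)}{\sqrt{2^{n-1}\binom{n}{r}\log 2}}\to1\quad\text{almost surely}   \label{eqn:main_as}
\end{equation}
and
\begin{equation}
\frac{2^{n-1}-\E[N_r(f_n)]}{\sqrt{2^{n-1}\binom{n}{r}\log 2}}\to1.   \label{eqn:main_E}
\end{equation}
\end{theorem}
\par
The upper bound for these ratios is a union bound and goes back to Carlet~\cite{Car2006}. The difficulty lies in the lower bound. It was obtained for $r=1$ by Rodier~\cite{Rod2006}, with later refinements by Litsyn and Shpunt~\cite{LitShp2008}, and for $r=2$, with a weaker mode of convergence, by Dib~\cite{Dib2010}. The only earlier proof for general $r$ that we know is Schmidt's. It uses a weight distribution theorem of Kaufman, Lovett, and Porat~\cite{KauLovPor2012} to extract a large, nearly orthogonal subset of $\RM(r,n)$. A normal approximation of binomial tails, a joint tail estimate for pairs, and the Bonferroni inequality then show that a good approximation exists with a small probability. Finally, following Alon, Litsyn, and Shpunt~\cite{AloLitShp2010}, this probability is compared with McDiarmid's concentration inequality.
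\par
Of these steps we retain only a weak form of the weight distribution theorem, which we prove in Section~\ref{sec:RM}. The others are replaced by the following argument, carried out in Section~\ref{sec:LD}. Reset a few randomly chosen values of $f_n$ to zero, and let $g$ be a codeword nearest to the modified function. Then $g$ approximates the modified function at least as well as the zero function does. On the other hand, few codewords are biased towards zero, and the modification is too slight to make $g$ likely to be one of them. Undoing the modification therefore does little harm, and $g$ approximates $f_n$ almost equally well.
\par
The argument in Section~\ref{sec:RM} is not new. It is the simplest case of the counting method of Kaufman, Lovett, and Porat~\cite{KauLov2008,KauLovPor2012}, which builds on an approximation idea of Bogdanov and Viola~\cite{BogVio2010}. Section~\ref{sec:LD} uses Slepian's coset leaders~\cite{Sle1956} and the counting argument behind Wolfowitz's strong converse to the coding theorem~\cite{Wol1957}. The idea of bounding a random maximum from below through the failure of an estimator to recover a planted signal is taken from work on Gaussian processes by Zadik~\cite{Zad2026}; see also Pathak and Zhivotovskiy~\cite{PatZhi2026} and, for Bernoulli processes, Liu and Zadik~\cite{LiuZad2026}. These authors use additive Gaussian or Cauchy noise and aim at general bounds up to constant factors. Our contribution is a discrete form of this idea for linear codes, which gives the sharp constant and a summable error probability in one step.
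\par
We shall use Hoeffding's inequality~\cite[Theorem~2]{Hoe1963} in the following form. If $S$ is a sum of $m$ independent $\{-1,1\}$-valued random variables, not necessarily identically distributed, then
\begin{equation}
\Pr\big[S\ge\E[S]+\theta\big]\le\exp\bigg(\!-\frac{\theta^2}{2m}\bigg)\quad\text{for $\theta\ge0$},   \label{eqn:hoeffding}
\end{equation}
and the same bound holds for $\Pr[S\le\E[S]-\theta]$.

\section{A result on Reed-Muller codes}
\label{sec:RM}

In this section, we bound the number of biased codewords. We regard $\{-1,1\}^N$ as a group under coordinatewise multiplication, with identity $\one$, and write $\ip{\cdot,\cdot}$ for the standard scalar product. For $N=2^n$, with coordinates indexed by $\F_2^n$, the Reed-Muller code becomes the subgroup
\[
C_{r,n}=\{(-1)^g:g\in\RM(r,n)\}.
\]
Recall that distinct elements of $C_{r,n}$ differ in at least $2^{n-r}$ coordinates. Indeed, given a nonzero $g\in\RM(r,n)$, pick a monomial of largest degree in $g$. The variables outside this monomial can be fixed in at least $2^{n-r}$ ways, and each way leaves a nonzero function.
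\begin{lemma}
\label{lem:biased}
Let $1\le r\le n$, let $\delta>0$, and put $m=\lceil2(r+1)/\delta^2\rceil$. Then at most $\abs{C_{r-1,n}}^m$ elements $c\in C_{r,n}$ satisfy $\ip{c,\one}\ge\delta2^n$.
\end{lemma}
\begin{proof}
Let $c$ be such an element. Draw $a_1,\dots,a_m$ independently and uniformly from $\F_2^n$ and put $c_j(x)=c(x)c(x+a_j)$. Translation preserves the terms of degree $r$ in a polynomial of degree at most $r$, so $c_j\in C_{r-1,n}$. Let $h(x)$ be the majority value among $c_1(x),\dots,c_m(x)$, taken to be $1$ in case of a tie. If $h(x)\ne c(x)$, then
\[
c(x+a_1)+\cdots+c(x+a_m)\le0.
\]
For each $x$, this sum has mean at least $\delta m$, so by~\eqref{eqn:hoeffding} the event has probability at most $e^{-\delta^2m/2}<2^{-r-1}$. Hence, for some choice of $a_1,\dots,a_m$, the functions $h$ and $c$ differ at fewer than $2^{n-r-1}$ points. No other element of $C_{r,n}$ is that close to $h$, so $c$ is determined by the tuple $(c_1,\dots,c_m)$.
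\end{proof}

\section{A large deviation estimate}
\label{sec:LD}

We now come to the main step, which applies to every binary linear code.
\begin{lemma}
\label{lem:lower_tail}
Let $C$ be a subgroup of $\{-1,1\}^N$, let $0<t\le\delta<1/4$, and put $B=\{c\in C:\ip{c,\one}\ge\delta N\}$. If $X$ is uniformly distributed on $\{-1,1\}^N$, then
\[
\Pr\Big[\max_{c\in C}\,\ip{X,c}\le(1-4\delta)tN\Big]\le3e^{-\delta^2t^2N/2}+\frac{\abs{B}}{\abs{C}}\,e^{(1+3\delta)t^2N/2}.
\]
\end{lemma}
\begin{proof}
In each coset of $C$, fix an element $w$ maximising $\ip{w,\one}$, and put $\varphi(z)=wz$ for all $z$ in that coset. Then $\varphi$ maps each coset bijectively onto $C$, and
\begin{equation}
\ip{z,\varphi(z)}=\ip{w,\one}\ge\ip{z,\one}.   \label{eqn:decoder}
\end{equation}
\par
Obtain $Z$ from $X$ by resetting each coordinate to $1$ with probability $t$, independently of everything else. The coordinates of $Z$ are independent with mean $t$. Call $z\in\{-1,1\}^N$ \emph{typical} if $\abs{\ip{z,\one}-tN}\le\delta tN$. By~\eqref{eqn:hoeffding},
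\begin{equation}
\Pr\big[\text{$Z$ is not typical}\big]\le2e^{-\delta^2t^2N/2}.   \label{eqn:atypical}
\end{equation}
\par
Since $\log(1+u)\le u-u^2/2+u^3/3$ for $u>-1$, every typical $z$ satisfies
\[
2^N\Pr[Z=z]=\prod_{i=1}^N(1+tz_i)\le e^{t\ip{z,\one}-t^2N/2+t^3N/3}\le e^{(1+3\delta)t^2N/2}.
\]
Exactly $2^N\abs{B}/\abs{C}$ vectors $z$ have $\varphi(z)\in B$, and therefore
\begin{equation}
\Pr\big[\text{$Z$ is typical and $\varphi(Z)\in B$}\big]\le\frac{\abs{B}}{\abs{C}}\,e^{(1+3\delta)t^2N/2}.   \label{eqn:biased}
\end{equation}
\par
Now let $z$ be typical with $\varphi(z)\notin B$, and condition on $Z=z$. The coordinates of $X$ remain independent, because the pairs $(X_i,Z_i)$ are independent. If $z_i=-1$, then $X_i=-1$, and if $z_i=1$, then $X_i=1$ with probability $1/(1+t)$. In both cases, $X_i$ has conditional mean $(z_i-t)/(1+t)$. Hence, by~\eqref{eqn:decoder}, the conditional mean of $\ip{X,\varphi(z)}$ is
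\[
\frac{\ip{z,\varphi(z)}-t\ip{\one,\varphi(z)}}{1+t}\ge\frac{(1-\delta)tN-\delta tN}{1+t}\ge(1-3\delta)tN,
\]
and~\eqref{eqn:hoeffding} gives
\begin{equation}
\Pr\big[\ip{X,\varphi(z)}\le(1-4\delta)tN\,\big|\,Z=z\big]\le e^{-\delta^2t^2N/2}.   \label{eqn:undo}
\end{equation}
As $\varphi(z)\in C$, the lemma follows by averaging~\eqref{eqn:undo} over these $z$ and adding~\eqref{eqn:atypical} and~\eqref{eqn:biased}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Put $N=2^n$, $C=C_{r,n}$, and $X=(-1)^{f_n}$, and define
\[
Y_n=\max_{c\in C}\,\ip{X,c}=2^n-2N_r(f_n)\quad\text{and}\quad\lambda_n=\sqrt{2N\log\abs{C}}.
\]
Since $\log\abs{C}\sim\binom{n}{r}\log2$, we have to show that $Y_n/\lambda_n\to1$ almost surely and that $\E[Y_n]/\lambda_n\to1$.
\par
For every $u>0$, the union bound and~\eqref{eqn:hoeffding} give
\begin{equation}
\Pr\big[Y_n\ge(1+u)\lambda_n\big]\le\abs{C}^{1-(1+u)^2}\le\abs{C}^{-2u}.   \label{eqn:upper}
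\end{equation}
\par
For the lower tail, fix $\delta\in(0,1/4)$ and put $t=(1-2\delta)\lambda_n/N$, so that $t\to0$ and $t^2N/2=(1-2\delta)^2\log\abs{C}$. By Lemma~\ref{lem:biased}, the set $B$ in Lemma~\ref{lem:lower_tail} satisfies $\log\abs{B}=O(n^{r-1})=o(\log\abs{C})$. Since $(1-4\delta)(1-2\delta)\ge1-6\delta$ and $(1+3\delta)(1-2\delta)^2\le1-\delta$, Lemma~\ref{lem:lower_tail} shows that, for all large $n$,
\begin{equation}
\Pr\big[Y_n\le(1-6\delta)\lambda_n\big]\le3\abs{C}^{-\delta^2/4}+\abs{B}\,\abs{C}^{-\delta}\le4\abs{C}^{-\delta^2/4}.   \label{eqn:lower}
\end{equation}
\par
Because $\abs{C}\ge2^n$, the bounds~\eqref{eqn:upper} and~\eqref{eqn:lower} are summable over $n$. As $u$ and $\delta$ can be taken arbitrarily small, the Borel-Cantelli Lemma yields~\eqref{eqn:main_as}.
\par
Finally, $Y_n\ge0$ because $C=-C$, so Fatou's Lemma and~\eqref{eqn:main_as} give $\liminf\E[Y_n]/\lambda_n\ge1$. Integrating~\eqref{eqn:upper}, we also obtain
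\[
\frac{\E[Y_n]}{\lambda_n}\le1+\int_0^\infty\abs{C}^{-2u}\,du=1+\frac{1}{2\log\abs{C}},
\]
and~\eqref{eqn:main_E} follows. \qed

\end{document}
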